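\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\scmp}{scmp}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}

\title{Relative Fair Choice Rules without the Pareto Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakamura (2025a) used seven axioms to characterize the relative fair choice rules, which maximize the smallest of a family of weighted sums of ability-normalized utilities. We remove the efficiency axiom from this theorem and determine all the resulting rules, for any number of individuals. Apart from two degenerate rules, they are given by the same formula with weights that may be negative. Weak Pareto excludes exactly the two degenerate rules. This answers an open question of Nakamura: with three or more individuals, weak Pareto and the other six axioms admit a continuum of rules besides the Kalai--Smorodinsky rule and the relative fair rules. We also classify the rules that arise when anonymity and compromisability are removed as well.
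\end{abstract}

\section{Introduction}

A planner who wants rewards to reflect abilities may have to choose between proportionality and efficiency. If she is sometimes willing to forgo a Pareto improvement, in what ways can she do so consistently?

Suppose that three equally able individuals are to be assigned to three positions yielding utilities $1$, $2$ and $3$, and that utility can be disposed of. The rule of Kalai and Smorodinsky (1975), the KS rule, levels everyone down to $(1,1,1)$. A planner committed to efficiency accepts $(1,2,3)$. A third planner might accept $(1,2,2)$ but reject $(1,2,3)$, because she wants any surplus above the minimum to be shared equally by the other two individuals. With two individuals there is no room for such an attitude.

Nakamura (2025a) studied the first two attitudes. The main theorem of that paper characterizes the \emph{relative fair choice rules}. Such a rule divides each utility by the individual's ability and maximizes the minimum weighted sum over a symmetric convex set of nonnegative weights. One of the seven axioms, \emph{intermediate Pareto}, requires that some chosen outcome be fully efficient, and this excludes the KS rule. For two individuals, Nakamura showed that relaxing it to \emph{weak Pareto} adds the KS rule and nothing else. The case of three or more individuals was left open.

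Our main result (Theorem \ref{thm:main}) assumes no efficiency axiom and holds for every number of individuals. Apart from two rules that never reject the status quo, the other six axioms characterize the \textbf{\textit{signed relative fair choice rules}}. These have the same formula as the relative fair rules. The weights still sum to one, but they may be negative. The relative fair rules correspond to weight sets inside the simplex, and the KS rule to weight sets containing the simplex in their interior. Every symmetric convex weight set is of one of these two kinds when there are two individuals, but not when there are more. The open question therefore has a negative answer, and the theorem lists all the additional rules.

We also dispense with anonymity. If the ideal point is the unique choice whenever it is feasible, the signed representation survives, and we identify exactly which weight sets can be used. Without this condition the representation can fail, but the rules can still be classified: every nondegenerate one maximizes a relative fair objective and then screens the maximizers.

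Section \ref{sec:model} gives the model. Section \ref{sec:general} classifies the rules without efficiency or anonymity, and Section \ref{sec:main} presents the signed representation. Section \ref{sec:special} treats special cases, and Section \ref{sec:KS} answers the open question. Sections \ref{sec:lit} and \ref{sec:disc} discuss earlier work and remaining problems. The proofs are collected in the Appendix.

\section{The Social Choice Problem}\label{sec:model}

We use the model of Nakamura (2025a). The set of individuals is $N=\{1,\dots,n\}$, where $n\ge2$. For vectors, $x\ge y$ and $x\gg y$ denote weak and strict inequality in every coordinate, and $x>y$ means $x\geq y$ and $x\neq y$. Two vectors are \emph{incomparable} if neither $x\ge y$ nor $y\ge x$. We write $\one=(1,\dots,1)$, $e^i$ for the $i$th unit vector, $x^+$ for the coordinatewise positive part of $x$, and $x_{(1)}\le\dots\le x_{(n)}$ for its ordered coordinates. For a permutation $\pi$ of $N$, let $x^\pi=(x_{\pi(1)},\dots,x_{\pi(n)})$. Sets and functions are \emph{symmetric} if they are invariant under all permutations.

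For $D\subset\R^n$, let
\[
\cmp D=\{x\in\R^n_+\mid x\le d\text{ for some }d\in D\},
\]
and let $\scmp D$ be the union of the permuted copies of $\cmp D$. A \emph{problem} is a nonempty compact set $X\subset\R^n_+$ such that $X=\cmp X$ and $b_i(X)=\max_{x\in X}x_i>0$ for all $i$. The number $b_i(X)$ is the \emph{ability} of $i$. Let $\PP$ be the set of problems, and $\PP^e$ the set of those in which all abilities are equal. A \emph{choice rule} $F$ selects a nonempty set $F(X)\subset X$ from every $X\in\PP$. When $X$ is understood, we write
\[
\widetilde x=\Big(\frac{x_1}{b_1(X)},\dots,\frac{x_n}{b_n(X)}\Big).
\]
An outcome $x\in X$ is \emph{proportional} if $\widetilde x_1=\dots=\widetilde x_n$, and \emph{efficient} if no $y\in X$ satisfies $y>x$. The \emph{KS rule} selects the largest proportional outcome.

Let $H=\{w\in\R^n\mid\sum_i w_i=1\}$ and $\Delta=H\cap\R^n_+$. A \emph{weight set} is a nonempty compact convex set $\V\subset H$. Its interior $\inte\V$ and its boundary are taken relative to $H$. We put
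\[
U_\V(x)=\min_{w\in\V}w\cdot x\qquad(x\in\R^n).
\]

\section{Choice Rules without Efficiency or Anonymity}\label{sec:general}

The axioms in this section are those of Nakamura (2025a); EAI stands for equal-able individuals. We call the first four the \emph{basic axioms}.

\begin{description}
\item[Scale Invariance.] $F(aX)=aF(X)$ for all $X\in\PP$ and $a\gg\zero$, with products taken coordinatewise.
\item[Contraction Independence for EAI.] If $X,X'\in\PP^e$, $X'\subset X$ and $X'\cap F(X)\ne\emptyset$, then $F(X')=X'\cap F(X)$.
\item[Continuity.] If problems $X^k$ converge to a problem $X$ in the Hausdorff metric, $x^k\in F(X^k)$ and $x^k\to x$, then $x\in F(X)$.
\item[Equal Addition Independence for EAI.] If $X\in\PP^e$, $x\in X$ and $\alpha>0$, then $x\in F(X)$ is equivalent to $x+\alpha\one\in F(\cmp(X+\alpha\one))$.
\end{description}

The remaining axioms concern compromise, impartiality and efficiency.

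\begin{description}
\item[Compromisability for EAI.] If $X\in\PP^e$, $x,y\in F(X)$, and $m\in X$ lies on the segment $[x,y]$, then some $z\in F(X)$ satisfies $z\ge m$.
\item[Anonymity.] If $X$ is symmetric, so is $F(X)$.
\item[Weak Pareto.] If $x\in F(X)$, then no $y\in X$ satisfies $y\gg x$.
\item[Intermediate Pareto.] \emph{Weak Pareto} holds, and every $F(X)$ contains an efficient outcome.
\end{description}

From now on we omit ``for EAI''. We describe the rules satisfying the basic axioms by means of two objects.
\begin{itemize}
\item A \emph{screen} is a nonempty closed set $C\subset\R^n$ such that $\lambda x+t\one\in C$ for all $x\in C$, $\lambda>0$ and $t\in\R$. Every screen contains the line $\R\one$.
\item An \emph{index} is a nondecreasing function $W:\R^n\to\R$ such that $W(\lambda x+t\one)=\lambda W(x)+t$ for all $\lambda>0$ and $t\in\R$. Every index is $1$-Lipschitz for the maximum norm and satisfies $W(t\one)=t$.
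\end{itemize}
The pair $(W,C)$ is \emph{compatible} if, for each $x\in[0,1]^n$, the screen $C$ contains a maximizer of $W$ on
\[
B(x)=\cmp\{x,e^1,\dots,e^n\}.
\]
The \textbf{\textit{screening rule}} associated with a screen $C$ is $F(X)=\{x\in X\mid\widetilde x\in C\}$. The \textbf{\textit{two-stage rule}} associated with a compatible pair $(W,C)$ is
\[
F(X)=\Big\{x\in\argmax_{y\in X}W(\widetilde y)\ \Big|\ \widetilde x\in C\Big\}.
\]

\begin{theorem}\label{thm:basic}
A choice rule satisfies the basic axioms if and only if it is a screening rule or a two-stage rule. It also satisfies \emph{anonymity} if and only if its screen, and its index in the two-stage case, can be taken to be symmetric.
\end{theorem}

A screening rule includes $\zero$ among its choices in every problem, whereas a two-stage rule satisfies \emph{weak Pareto}. Under the basic axioms, therefore, rejecting the status quo in a single problem implies \emph{weak Pareto} in all problems.

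\begin{theorem}\label{thm:comp}
A choice rule satisfies the basic axioms and \emph{compromisability} if and only if it is either
\begin{enumerate}
\item[(i)] a screening rule with a convex screen, or
\item[(ii)] a two-stage rule such that $W=U_\W$ for a weight set $\W\subset\Delta$, and
\begin{equation}\label{eq:seg}
[x,y]\subset C\ \text{ whenever $x,y\in C$ are incomparable and $W$ is constant on $[x,y]$.}
\end{equation}
\end{enumerate}
\end{theorem}

\section{The Signed Relative Fair Choice Rules}\label{sec:main}

For a weight set $\V\subset H$, the \textbf{\textit{signed relative fair choice rule}} is
\[
F_\V(X)=\argmax_{x\in X}\ \min_{w\in\V}\sum_{i\in N}w_i\frac{x_i}{b_i(X)}.
\]
The relative fair rules are those with $\V$ symmetric and contained in $\Delta$. Theorem 3 of Nakamura (2025a) characterizes them by the basic axioms, \emph{compromisability}, \emph{anonymity} and \emph{intermediate Pareto}. Our main theorem deletes the last axiom.

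\begin{theorem}\label{thm:main}
Let $n\ge2$. A choice rule $F$ satisfies the basic axioms, \emph{compromisability} and \emph{anonymity} if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $F=F_\V$ for a symmetric weight set $\V\subset H$;
\item[(ii)] $F(X)=X$ for all $X\in\PP$;
\item[(iii)] $F(X)$ is the set of all proportional outcomes of $X$, for all $X\in\PP$.
\end{enumerate}
Such a rule satisfies \emph{weak Pareto} if and only if (i) holds.
\end{theorem}

When $\V$ is symmetric, the minimum assigns the smallest weights to those who receive most relative to their ability. A negative weight thus means that a further gain to such an individual counts as a social loss. Theorem \ref{thm:main} says that this is the only kind of leveling down compatible with \emph{weak Pareto} and the other axioms.

We next replace \emph{anonymity} with a condition on problems that involve no conflict of interest.

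\begin{description}
\item[Unanimity.] If $b(X)\in X$, then $F(X)=\{b(X)\}$.
\end{description}

Call a weight set $\V$ \emph{regular} if it contains a strictly positive vector and, with $W=U_{\V\cap\Delta}$,
\begin{equation}\label{eq:reg}
w^+\cdot x\ge W(x)\quad\text{for all $w\in\V$ and all $x\in[0,1]^n$ with $W(x)\ge\max_iW(e^i)$.}
\end{equation}
This inequality ensures that the planner would gain nothing from being able to push someone below the status quo. Every symmetric weight set is regular (Lemma \ref{lem:sym}).

\begin{theorem}\label{thm:asym}
A choice rule satisfies the basic axioms, \emph{compromisability} and \emph{unanimity} if and only if it equals $F_\V$ for a regular weight set $\V$.
\end{theorem}

If \emph{intermediate Pareto} is retained, Theorem \ref{thm:comp} yields the asymmetric form of Nakamura's theorem.

\begin{corollary}\label{cor:IP}
A choice rule satisfies the basic axioms, \emph{compromisability} and \emph{intermediate Pareto} if and only if it equals $F_\W$ for a weight set $\W\subset\Delta$.
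\end{corollary}

Examples 2--7 of Nakamura (2025a) show that the six axioms in Theorem \ref{thm:main} are independent. The next two examples show that neither \emph{unanimity} nor \eqref{eq:reg} can be omitted from Theorem \ref{thm:asym}.

\begin{example}
Let $n=3$, $W(x)=\min\{x_1,x_2\}$ and
\[
C=\{x\mid x_1=x_2\ge x_3\}\cup\{x\mid x_1\ge x_2=x_3\}.
\]
The pair is compatible, because $(t,t,\min\{t,x_3\})$ with $t=W(x)$ maximizes $W$ on $B(x)$. Any two points of $C$ with the same value of $W$ are comparable, so \eqref{eq:seg} holds. The two-stage rule therefore satisfies the basic axioms, \emph{compromisability} and \emph{weak Pareto}. From $\cmp\{(2,1,1),2e^2,2e^3\}$ it chooses $(2,1,1)$ and $(1,1,0)$, but not their feasible midpoint. It is therefore not of the form $F_\V$.
\end{example}

\begin{example}
Let $\V$ be the segment joining $(0.8,0.1,0.1)$ and $(0,1.1,-0.1)$, and let $X=\cmp\{e^1,e^2,e^3\}$. Then $F_\V(X)=\{e^2\}$. In $\cmp(X+4\cdot\one)$, the translate $(4,5,4)$ of $e^2$ has value $4.1$, while $(5,4,0)$ has value $4.4$. Hence \emph{equal addition independence} fails.
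\end{example}

\section{Special Cases}\label{sec:special}

\subsection{Identification and the Two Extreme Cases}

Different weight sets can define the same rule. For $w\in\V$, let $K_\V(w)=\{x\in\R^n\mid w\cdot x=U_\V(x)\}$ be the inner normal cone of $\V$ at $w$.

\begin{proposition}\label{prop:id}
Let $\V$ and $\V'$ be symmetric weight sets.
\begin{enumerate}
\item[(i)] $F_\V(X)\subset F_{\V\cap\Delta}(X)$ for all $X\in\PP$.
\item[(ii)] $F_\V=F_{\V'}$ if and only if $\V\cap\Delta=\V'\cap\Delta$ and $K_\V(w)=K_{\V'}(w)$ for every $w$ in this set.
\item[(iii)] $F_\V$ is a relative fair rule if and only if $\V\subset\Delta$.
\item[(iv)] $F_\V$ is the KS rule if and only if $\Delta\subset\inte\V$.
\end{enumerate}
\end{proposition}

Thus negative weights only break the ties of a relative fair rule. Choices reveal the directions in which $\V$ leaves the simplex, but not how far it extends.

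\subsection{Mean and Standard Deviation}\label{sec:SD}

For $\theta\ge0$, let $\V_\theta$ be the Euclidean ball in $H$ with center $\one/n$ and radius $\theta/\sqrt n$. Writing $\mu(x)=\frac1n\sum_ix_i$, we have
\[
U_{\V_\theta}(x)=\mu(x)-\theta\Big(\frac1n\sum_{i\in N}(x_i-\mu(x))^2\Big)^{1/2}.
\]
The simplex has inradius $1/\sqrt{n(n-1)}$ and circumradius $\sqrt{(n-1)/n}$. By Proposition \ref{prop:id}, the rule $F_{\V_\theta}$ is
\begin{itemize}
\item a relative fair rule if and only if $\theta\le1/\sqrt{n-1}$;\footnote{Nakamura (2025a, Section 5.3) lists these rules as relative fair for $\theta\in[0,1]$. That range is correct only for $n=2$.}
\item the KS rule if and only if $\theta>\sqrt{n-1}$.
\end{itemize}
The two thresholds coincide only when $n=2$.

\subsection{Between the Relative Maximin Rule and the KS Rule}

Let $n\ge3$ and $\gamma\in[0,1]$. Let $\V$ be the convex hull of $\Delta$ and the permutations of $(\frac{1+\gamma}2,\frac12,0,\dots,0,-\frac\gamma2)$. Then
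\[
U_\V(x)=x_{(1)}+\tfrac12\min\big\{0,\ x_{(2)}-x_{(1)}-\gamma(x_{(n)}-x_{(1)})\big\}.
\]
The rule selects those maximizers of $\widetilde x_{(1)}$ for which $\widetilde x_{(2)}-\widetilde x_{(1)}\ge\gamma(\widetilde x_{(n)}-\widetilde x_{(1)})$. The value $\gamma=0$ gives the relative maximin rule $F_\Delta$, and $\gamma=1$ gives the third planner of the Introduction.

\section{Comparison with the Kalai--Smorodinsky Choice Rule}\label{sec:KS}

Theorem 4 of Nakamura (2025a) states that, for $n=2$, the basic axioms, \emph{compromisability}, \emph{anonymity} and \emph{weak Pareto} admit only the KS rule and the relative fair rules. Theorem \ref{thm:main} and Proposition \ref{prop:id} explain why. A symmetric weight set is then an interval centered at $(\frac12,\frac12)$, so it either lies in $\Delta$ or contains $\Delta$ in its interior.

The statement fails for every larger $n$. It is restored by requiring that efficiency be given up only for exact proportionality.

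\begin{description}
\item[Efficiency unless Proportional.] If $F(X)$ contains an outcome that is not proportional, then it contains an efficient outcome.
\end{description}

\begin{theorem}\label{thm:KS}
Consider the rules satisfying the basic axioms, \emph{compromisability}, \emph{anonymity} and \emph{weak Pareto}.
\begin{enumerate}
\item[(i)] For every $n\ge3$, a continuum of these rules differ from the KS rule and from every relative fair rule, even on convex problems.
\item[(ii)] For every $n\ge2$, such a rule satisfies \emph{efficiency unless proportional} if and only if it is the KS rule or a relative fair rule.
\end{enumerate}
\end{theorem}

\section{Related Literature}\label{sec:lit}

The closest work is Nakamura (2025a), which supplies the model, the axioms of Section \ref{sec:general}, and the question answered in Section \ref{sec:KS}. Its proof ranks two vectors $x,y$ by the choice from $\scmp\{x,y\}$. This needs \emph{intermediate Pareto} and \emph{anonymity} to ensure that one of them is chosen. We rank problems instead, using the classical fact that Arrow's (1959) choice axiom yields an ordering on a domain closed under finite unions (see Hansson, 1968). The related representations of Nakamura (2025b) and Nakada and Nakamura (2025) also assume that an efficient outcome is always chosen.

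Rules based on several weight vectors, without normalization, were studied by Blackorby, Bossert and Donaldson (1994), Ok and Zhou (2000), and Hinojosa, M\'armol and Zarzuelo (2008). The passage from a concave index to a set of nonnegative weights is that of Gilboa and Schmeidler (1989). Negative weights appear in the nonmonotonic Choquet integrals of De Waegenaere and Wakker (2001). The relation between $U_\V$ and $U_{\V\cap\Delta}$ parallels the monotone modification of mean--variance preferences by Maccheroni et al.\ (2009).

Roth (1977) and Lensberg and Thomson (1988) examined the Nash solution without Pareto optimality, and Driesen (2016) did so for the leximin solution. Peters and Vermeulen (2012) classified multi-valued solutions under weak Pareto optimality and unrestricted independence of irrelevant alternatives. Restricted independence axioms were used for the KS rule and its variants by Dubra (2001) and Xu and Yoshihara (2006). The first convex problem in the proof of Theorem \ref{thm:KS} is modeled on the example of Roth (1979).

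\section{Discussion}\label{sec:disc}

Our results separate the roles of three axioms in Nakamura's theorem. \emph{Compromisability} makes the index concave and restricts the screen. \emph{Anonymity} makes the weight set symmetric. \emph{Intermediate Pareto} excludes two degenerate rules and makes the weights nonnegative. Two questions are not addressed here.

\begin{itemize}
\item The necessity proofs use unions of problems. We do not characterize the rules that satisfy the axioms only on the domain of convex problems.
\item We use \emph{continuity} throughout, so lexicographic rules lie outside the classification.
\end{itemize}

\appendix
\section{Appendix: Proofs of the Results}

Write $Q_t=[0,t]^n$, $S=\cmp\{e^1,\dots,e^n\}$, and $T_\alpha X=\cmp(X+\alpha\one)$. The domain $\PP^e$ is closed under finite unions, positive scalar multiples, and $T_\alpha$ for $\alpha>0$. We have $T_\alpha(X\cup Y)=T_\alpha X\cup T_\alpha Y$, $T_\alpha Q_t=Q_{t+\alpha}$, $Q_\alpha\subset T_\alpha X$, and $T_\alpha X\to X$ as $\alpha\downarrow0$. For an index $W$, put $\kappa=\max_iW(e^i)\in[0,1]$. The maximum of $W$ on $B(x)$ is $\max\{W(x),\kappa\}$.

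\subsection{Proof of Theorem \ref{thm:basic}}

\paragraph{Sufficiency.}
Both kinds of rule are scale invariant. On $\PP^e$ they take the forms
\begin{equation}\label{eq:forms}
F(X)=C\cap X\qquad\text{and}\qquad F(X)=C\cap\argmax_XW.
\end{equation}
The first set contains $\zero$. For the second, let $b(X)=\one$ and let $x$ maximize $W$ on $X$. Since $x\in B(x)\subset X$, compatibility gives a maximizer in $C$. Both rules are therefore nonempty-valued.

\emph{Contraction independence} is immediate from \eqref{eq:forms}. If $X^k\to X$, then $b(X^k)\to b(X)$ and the normalized problems converge. Since $W$ is continuous and $C$ is closed, \emph{continuity} follows. \emph{Equal addition independence} follows from $C+\alpha\one=C$ and $\max_{T_\alpha X}W=\max_XW+\alpha$. Symmetry of $W$ and $C$ implies \emph{anonymity}.

\paragraph{Necessity.}
Let $F$ satisfy the basic axioms. For $X,Y\in\PP^e$, write $X\succsim Y$ if $F(X\cup Y)$ meets $X$, and $X\sim Y$ if both $X\succsim Y$ and $Y\succsim X$.

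\begin{lem}\label{lem:order}
\begin{enumerate}
\item[(a)] The relation $\succsim$ is complete and transitive, and it is preserved under Hausdorff limits in $\PP^e$.
\item[(b)] If $X\supset Y$, then $X\succsim Y$. If $X\succsim Y$, then $\lambda X\succsim\lambda Y$ and $T_\alpha X\succsim T_\alpha Y$ for all $\lambda,\alpha>0$.
\item[(c)] If $X\succsim Y$ and $x\in F(X)\cap Y$, then $X\sim Y$ and $x\in F(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Completeness is clear. Suppose that $X\succsim Y\succsim Z$, and let $G=F(X\cup Y\cup Z)$. If $G$ meets $Z$, then $F(Y\cup Z)=G\cap(Y\cup Z)$, so $G$ meets $Y$. In the same way, if $G$ meets $Y$, then it meets $X$. Thus $G$ meets $X$ in every case, and so does $F(X\cup Z)=G\cap(X\cup Z)$.

Now let $X^k\succsim Y^k$, $X^k\to X$ and $Y^k\to Y$. Choose $x^k\in F(X^k\cup Y^k)\cap X^k$. A subsequence converges to a point of $X$, which lies in $F(X\cup Y)$ by \emph{continuity}.

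(b) The first claim is immediate. The others follow by applying \emph{scale invariance} and \emph{equal addition independence} to $X\cup Y$.

(c) We have $F(X)=F(X\cup Y)\cap X$, so $x\in F(X\cup Y)\cap Y$. Hence $Y\succsim X$, and $F(Y)=F(X\cup Y)\cap Y$ contains $x$.
\end{proof}

Define
\[
C=\{x+t\one\mid X\in\PP^e,\ x\in F(X),\ t\in\R\}.
\]
By \emph{scale invariance}, $\lambda C+t\one=C$ for all $\lambda>0$ and $t\in\R$. We show that $C$ is closed and that one of the formulas \eqref{eq:forms} holds on $\PP^e$. \emph{Scale invariance} then gives the representation on $\PP$.

\medskip\noindent
\textbf{Case 1: $Q_s\sim Q_t$ for some $0<s<t$.}
Let $r=t/s$. By Lemma \ref{lem:order}, $Q_{r^k}\sim Q_1$ for all integers $k$. Each $T_\alpha X$ lies between two of these cubes, so $T_\alpha X\sim Q_1$. Letting $\alpha\downarrow0$ gives $X\sim Q_1$ for all $X\in\PP^e$.

Let $x\in C\cap X$. By \emph{equal addition independence}, $x+\alpha\one\in F(Y)$ for some $\alpha>0$ and $Y\in\PP^e$. Lemma \ref{lem:order}(c) gives $x+\alpha\one\in F(T_\alpha X)$, so $x\in F(X)$. Thus $F(X)=C\cap X$. By \emph{continuity}, each set $C\cap Q_t=F(Q_t)$ is closed. Every bounded set can be translated along $\one$ into some $Q_t$, so $C$ is closed.

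\medskip\noindent
\textbf{Case 2: no two distinct cubes are indifferent.}
Define $v(X)=\inf\{t>0\mid Q_t\succsim X\}$ for $X\in\PP^e$. Then $v(Q_t)=t$ and $v(\lambda X)=\lambda v(X)$.

\begin{lem}\label{lem:value}
We have $v(T_\alpha X)=v(X)+\alpha$ for all $\alpha>0$. Moreover, $X\succsim Y$ if and only if $v(X)\ge v(Y)$.
\end{lem}

\begin{proof}
If $v(X)>0$, then $X\sim Q_{v(X)}$ by Lemma \ref{lem:order}(a), so $T_\alpha X\sim Q_{v(X)+\alpha}$. If $v(X)=0$, then $Q_{t+\alpha}\succsim T_\alpha X\supset Q_\alpha$ for all $t>0$, and letting $t\downarrow0$ gives the same conclusion. This proves the first claim. It also shows that $v(X)\ge v(Y)$ implies $T_\alpha X\succsim T_\alpha Y$ for all $\alpha>0$, and hence $X\succsim Y$. The converse follows from transitivity.
\end{proof}

Let $A=\{x-v(X)\one\mid X\in\PP^e,\ x\in F(X)\}$. Then $C=A+\R\one$, and $\lambda A=A$ for $\lambda>0$.

\begin{lem}\label{lem:slide}
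Let $a\in A$, $X\in\PP^e$ and $t\ge v(X)$, and suppose that $a+t\one\le x$ for some $x\in X$. Then $t=v(X)$. If also $a+t\one\in X$, then $a+t\one\in F(X)$.
\end{lem}

\begin{proof}
Write $a=y-v(Y)\one$ with $y\in F(Y)$. Choose $\alpha,\beta>0$ with $v(Y)+\beta=t+\alpha$. The point $z=y+\beta\one=a+(t+\alpha)\one$ belongs to $F(T_\beta Y)\cap T_\alpha X$, and $v(T_\beta Y)=t+\alpha\ge v(T_\alpha X)$. Lemmas \ref{lem:order}(c) and \ref{lem:value} give $t=v(X)$ and $z\in F(T_\alpha X)$. The last claim follows from \emph{equal addition independence}.
\end{proof}

For $x\in\R^n$, define
\[
W(x)=\sup\{t\in\R\mid a+t\one\le x\text{ for some }a\in A\}.
\]
This function is nondecreasing, exceeds $-\infty$, and satisfies $W(\lambda x+t\one)=\lambda W(x)+t$. By Lemma \ref{lem:slide}, $W\le v(X)$ on $X$. In particular $W$ is finite, so it is an index. By the definition of $A$, $W\ge v(X)$ on $F(X)$. Consequently,
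\[
v(X)=\max_XW\qquad\text{and}\qquad A=\{x\in C\mid W(x)=0\}.
\]
The last claim of Lemma \ref{lem:slide} now gives $F(X)=C\cap\argmax_XW$.

To prove that $C$ is closed, we place bounded parts of $A$ in problems of a common size.

\begin{lem}\label{lem:test}
For each $r>0$ there are $\alpha>r$ and $M>0$ with the following property. If $D$ is a finite subset of the closed convex hull of $\{a\in A\mid\|a\|_\infty\le r\}$ and $\max_DW=0$, then
\[
X_D=\cmp(D+\alpha\one)\cup MS
\]
belongs to $\PP^e$ and $v(X_D)=\alpha$. In particular, $a+\alpha\one\in F(X_D)$ for all $a\in D\cap A$.
\end{lem}

\begin{proof}
Note that $v(S)=\kappa$. If $\kappa<1$, take $\alpha>r$ so large that $\kappa(\alpha+r)\le\alpha$, and put $M=\alpha+r$. If $\kappa=1$, then $v(X)\ge v(b_1(X)S)=b_1(X)$ for all $X\in\PP^e$. Every $a\in A$ then satisfies $a\le\zero$, and we take $\alpha=M=r+1$. In both cases $D+\alpha\one\subset Q_M$. Hence $b(X_D)=M\one$ and $v(X_D)=\max\{\alpha,\kappa M\}=\alpha$.
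\end{proof}

Let $a^k\in A$ converge to $a$, and let $r$ bound this sequence. Then $W(a)=0$, $a^k+\alpha\one\in F(X_{\{a^k\}})$, and $X_{\{a^k\}}\to X_{\{a\}}$. \emph{Continuity} gives $a+\alpha\one\in F(X_{\{a\}})$, so $a\in A$. Thus $A$ is closed, and so is $C=\{x\mid x-W(x)\one\in A\}$. The pair $(W,C)$ is compatible because $F(B(x))\neq\emptyset$. This completes Case 2.

\medskip
Finally, suppose that $F$ satisfies \emph{anonymity}. Given $X\in\PP^e$, let $Z$ be the union of its permuted copies $X^\pi$. The set $F(Z)$ is symmetric, so it meets every $X^\pi$. Hence $X^\pi\sim Z\sim X$ and $F(X^\pi)=F(Z)\cap X^\pi=F(X)^\pi$. The set $C$, and in Case 2 also $A$ and $W$, are therefore symmetric. \qed

\subsection{Proof of Theorem \ref{thm:comp}}

\paragraph{Sufficiency.}
The basic axioms hold by Theorem \ref{thm:basic}. \emph{Compromisability} is clear in case (i). In case (ii), let $X\in\PP^e$ and $x,y\in F(X)$, and let $m\in X$ lie strictly between $x$ and $y$. If $x$ and $y$ are comparable, take $z$ to be the larger one. Otherwise, concavity and maximality give $W(m)=W(x)=W(y)$, so the concave function $W$ is constant on $[x,y]$. By \eqref{eq:seg}, $m\in F(X)$.

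\paragraph{Necessity.}
We show that the screen and index constructed above have the required properties. We use the following observation.

\begin{quote}
$(*)$ Let $x,y\gg\zero$ be incomparable points of $Q_M$, let $m$ lie strictly between them, and let $X=\cmp\{x,y,m\}\cup MS$. If $x,y\in F(X)$, then $m\in F(X)$.
\end{quote}
Indeed, $m\le x$ or $m\le y$ would make $x$ and $y$ comparable, and no point of $MS$ is strictly positive. So $m$ is the only $z\in X$ with $z\ge m$, and \emph{compromisability} applies.

In Case 1, let $x,y\in C$. If $x-y\in\R\one$, then $[x,y]\subset C$. Otherwise, add suitable multiples of $\one$ to $x$ and to $y$ so that both are strictly positive and have the same coordinate sum. The new vectors are distinct, hence incomparable. By $(*)$, the segment joining them lies in $C$. Since $C+\R\one=C$, so does $[x,y]$. Thus $C$ is convex.

In Case 2, let $a,a'\in A$ be incomparable, and let $m$ lie strictly between them. Lemma \ref{lem:test} with $D=\{a,a',m\}$, together with $(*)$, shows that
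\begin{equation}\label{eq:mid}
W(m)\le0\quad\Longrightarrow\quad m\in A.
\end{equation}
After translation along $\one$, this proves \eqref{eq:seg}. Since $W=0$ on $A$, \eqref{eq:mid} also shows that $W(a+a')\ge0$. The same inequality holds for comparable $a,a'\in A$ by monotonicity.

Given $x,y\in\R^n$ and $\varepsilon>0$, choose $a,a'\in A$ with $a+(W(x)-\varepsilon)\one\le x$ and $a'+(W(y)-\varepsilon)\one\le y$. Then $W(x+y)\ge W(x)+W(y)-2\varepsilon$. Thus $W$ is superadditive, and hence concave. A finite, concave, positively homogeneous function on $\R^n$ is the minimum of the linear functions above it (Rockafellar, 1970, Section 13). Hence $W(x)=\min_{w\in\W}w\cdot x$, where
\[
\W=\{w\in\R^n\mid w\cdot x\ge W(x)\text{ for all }x\}.
\]
This set is nonempty, closed and convex. Taking $x=e^i$ and $x=\pm\one$ shows that $\W\subset\Delta$. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:asym} and Corollary \ref{cor:IP}}

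\begin{lem}\label{lem:sym}
Every symmetric weight set $\V$ is regular.
\end{lem}

\begin{proof}
Averaging over permutations gives $\one/n\in\V$. Suppose that $w\in\V$ has $w_i<0$. Choose $j$ with $w_j>0$, and transfer $\min\{-w_i,w_j\}$ from coordinate $j$ to coordinate $i$. The new vector is a convex combination of $w$ and the vector obtained by exchanging these two coordinates, so it belongs to $\V$. It has more zero coordinates than $w$, and its positive part is at most $w^+$. After finitely many transfers we reach $w'\in\V\cap\Delta$ with $w'\le w^+$. Hence $w^+\cdot x\ge w'\cdot x\ge U_{\V\cap\Delta}(x)$ for all $x\ge\zero$.
\end{proof}

\begin{lem}\label{lem:suff}
Let $\V$ be regular, and put $W=U_{\V\cap\Delta}$ and $C=\{x\mid U_\V(x)=W(x)\}$. Then $(W,C)$ is a compatible pair, and its two-stage rule is $F_\V$. This rule satisfies the basic axioms, \emph{compromisability} and \emph{unanimity}.
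\end{lem}

\begin{proof}
Clearly $W$ is an index, $C$ is a screen, and $U_\V\le W$. Let $b(X)=\one$, and let $x$ maximize $W$ on $X$. Then $W(x)\ge\kappa$. The minimax theorem for a bilinear function on a product of compact convex sets, together with \eqref{eq:reg}, gives
\[
\max_{\zero\le y\le x}U_\V(y)=\min_{w\in\V}\ \max_{\zero\le y\le x}w\cdot y=\min_{w\in\V}w^+\cdot x\ge W(x).
\]
Hence $\max_XU_\V=\max_XW$, and so $\argmax_XU_\V=C\cap\argmax_XW$. This proves compatibility and the representation. The basic axioms follow from Theorem \ref{thm:basic}, and \emph{compromisability} from the concavity of $U_\V$. Finally, take $w\gg\zero$ in $\V$. For $x\in Q_1\setminus\{\one\}$ we have $U_\V(x)\le w\cdot x<1=U_\V(\one)$, which gives \emph{unanimity}.
\end{proof}

The next lemma is the main step. It recovers signed weights from a screen.

\begin{lem}\label{lem:dual}
Let $(W,C)$ be a compatible pair as in Theorem \ref{thm:comp}(ii), and suppose that $\W$ contains a vector $w^0\gg\zero$. Put $A=\{a\in C\mid W(a)=0\}$ and
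\begin{equation}\label{eq:V}
\V=\{w\in H\mid w\ge-\one,\ \ w\cdot a\ge0\text{ for all }a\in A\}.
\end{equation}
Then $\V$ is a regular weight set, and the two-stage rule of $(W,C)$ is $F_\V$.
\end{lem}

\begin{proof}
The set $A$ is a closed cone containing $\zero$. Since $W(x)\le w^0\cdot x$, we have $\kappa<1$ and
\begin{equation}\label{eq:pos}
x\le\zero\ \text{ and }\ W(x)\ge0\quad\Longrightarrow\quad x=\zero.
\end{equation}

\medskip\noindent
\textbf{Step 1. For every $x\in\R^n$ there is $c\in C$ with $c\le x$ and $W(c)=W(x)$. If $x\in Q_1$ and $W(x)>\kappa$, we can take $c\ge\zero$.}

In the latter case, every maximizer of $W$ on $B(x)$ lies in $\cmp\{x\}$, so the claim follows from compatibility. For general $x$, fix $s\in(\kappa,1)$. Apply the case just proved to $\varepsilon x+s\one$ with $\varepsilon>0$ small, and invert this transformation.

\medskip\noindent
\textbf{Step 2. If $a^1,\dots,a^k\in A$ and $W(a^1+\dots+a^k)=0$, then $a^1+\dots+a^k\in A$.}

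Choose $w\in\W$ with $w\cdot\sum_ja^j=0$. Each $w\cdot a^j$ is nonnegative, hence zero. Thus $W$ vanishes on the convex cone generated by $a^1,\dots,a^k$. By induction, it suffices to treat two vectors $a,a'$.

If they are linearly dependent, their sum is a nonnegative multiple of one of them and lies in $A$. Otherwise, the sets
\[
\{t>0\mid a\ge ta'\}\qquad\text{and}\qquad\{t>0\mid a\le ta'\}
\]
are disjoint and closed in $(0,\infty)$. If the first were all of $(0,\infty)$, then $a'\le\zero$. If the second were, then $a\le\zero$. Both are impossible by \eqref{eq:pos}. Since $(0,\infty)$ is connected, some $t>0$ lies in neither set, so $a$ and $ta'$ are incomparable. By \eqref{eq:seg}, $[a,ta']\subset A$. This segment contains $\frac t{1+t}(a+a')$, so $a+a'\in A$.

\medskip\noindent
\textbf{Step 3. The convex cone $L$ of finite sums of elements of $A$ is closed.}

Let $E=\{z\mid w\cdot z=0\text{ for all }w\in\W\}$. Then $W(x+z)=W(x)$ for all $x\in\R^n$ and $z\in E$. Given $z\in E$, Step 1 yields $c\in A$ with $c\le z$. As $W(c-z)=0$, \eqref{eq:pos} gives $c=z$. Thus $E\subset A$, and Step 2 gives $A+E=A$. Consequently $A=(A\cap E^\perp)+E$.

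Let $G$ be the compact, possibly empty, set of unit vectors in $A\cap E^\perp$. Suppose that $\sum_j\lambda_ja^j=\zero$ with $a^j\in G$ and $\lambda_j>0$. For each $w\in\W$, all the terms $w\cdot a^j$ are nonnegative, so they vanish. Then $a^j\in E\cap E^\perp=\{\zero\}$, a contradiction. The convex hull of $G$ is therefore compact and does not contain $\zero$. Hence it generates a closed cone $L'\subset E^\perp$, with $L'=\{\zero\}$ if $G$ is empty. It follows that $L=L'+E$ is closed.

\medskip\noindent
\textbf{Step 4. $\V\cap\Delta=\W$ and $C=\{x\mid U_\V(x)=W(x)\}$.}

The set $\V$ is compact and convex, and it contains $\W$. Let $w\in\V\cap\Delta$. For any $x$, take $c$ as in Step 1. Since $c-W(x)\one\in A$, we have $w\cdot x\ge w\cdot c\ge W(x)$. Thus $w$ cannot be strictly separated from $\W$, so $w\in\W$.

For the second equality, translation along $\one$ allows us to assume $W(x)=0$. If $x\in A$, then $0\le U_\V(x)\le W(x)=0$. If $x\notin A$, then $x\notin L$ by Step 2. By Step 3 and separation, there is $p\in\R^n$ with $p\cdot x<0$ and $p\cdot a\ge0$ for all $a\in A$. Choose $w\in\W$ with $w\cdot x=0$. For small $\varepsilon>0$, the vector
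\[
w'=\frac{w+\varepsilon p}{1+\varepsilon\,p\cdot\one}
\]
belongs to $\V$ and satisfies $w'\cdot x<0$. Hence $U_\V(x)<W(x)$.

\medskip\noindent
\textbf{Step 5. $\V$ is regular.}

It contains $w^0$. Let $w\in\V$ and $x\in Q_1$ with $W(x)>\kappa$, and take $c\ge\zero$ as in Step 1. By Step 4,
\[
w^+\cdot x\ge w\cdot c\ge U_\V(c)=W(c)=W(x).
\]
If $W(x)=\kappa$, apply this to $(1-\varepsilon)x+\varepsilon\one$ and let $\varepsilon\downarrow0$. This proves \eqref{eq:reg}. Step 4 and Lemma \ref{lem:suff} now complete the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The rules in (i) satisfy the axioms by Lemmas \ref{lem:sym} and \ref{lem:suff} and the symmetry of $U_\V$. They are two-stage rules, so they satisfy \emph{weak Pareto}. The rules in (ii) and (iii) are the screening rules of $\R^n$ and $\R\one$. They satisfy the axioms by Theorems \ref{thm:basic} and \ref{thm:comp}, and they violate \emph{weak Pareto} at $Q_1$.

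Conversely, let $F$ satisfy the axioms. The representation in Theorem \ref{thm:comp} is the one constructed in the proof of Theorem \ref{thm:basic}, so it is symmetric. In the two-stage case, $\W$ is symmetric and contains $\one/n$. Lemma \ref{lem:dual} gives $F=F_\V$, and the set \eqref{eq:V} is symmetric.

In the screening case, $C$ is a symmetric convex cone containing $\R\one$. If $C=\R\one$, we obtain (iii). Otherwise, $C$ contains some $x\ne\zero$ with $\sum_ix_i=0$. Since $\sum_\pi x^\pi=\zero$, it contains each $-x^\pi$, and hence the linear span of the vectors $x^\pi$. Exchanging two unequal coordinates of $x$ shows that this span contains some $e^i-e^j$ with $i\neq j$. By symmetry it contains all of them. These vectors and $\one$ span $\R^n$, so we obtain (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:asym}]
Sufficiency is Lemma \ref{lem:suff}. Conversely, \emph{unanimity} excludes screening rules, so $F$ is as in Theorem \ref{thm:comp}(ii). Suppose that, for some $i$, all $w\in\W$ have $w_i=0$. Then $W$ has maximum $1$ on both $B(\one-e^i)$ and $Q_1$. Hence $F(B(\one-e^i))\subset F(Q_1)=\{\one\}$, although $\one\notin B(\one-e^i)$. Thus every coordinate is positive in some element of $\W$. By averaging, $\W$ contains a strictly positive vector, and Lemma \ref{lem:dual} applies.
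\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:IP}]
For $\W\subset\Delta$, the rule $F_\W$ is as in Theorem \ref{thm:comp}(ii) with $C=\R^n$. It satisfies \emph{intermediate Pareto} because $U_\W$ is nondecreasing and every outcome lies below an efficient one.

Conversely, a rule satisfying the axioms is as in Theorem \ref{thm:comp}(ii). It suffices to show that $C$ contains every $x\in Q_1$ with $W(x)\ge\kappa$. If all maximizers of $W$ on $B(x)$ lie below $x$, then $x$ is the only efficient one, and \emph{intermediate Pareto} gives $x\in C$. This applies whenever $W(x)>\kappa$. If $W(x)=\kappa<1$, approximate $x$ by $(1-\varepsilon)x+\varepsilon\one$ and use the closedness of $C$. If $\kappa=1$, then $\W=\{e^i\}$ for some $i$ and $x_i=1$, so again all maximizers on $B(x)$ lie below $x$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:id}}

By Lemmas \ref{lem:sym} and \ref{lem:suff}, $F_\V$ is the two-stage rule of the symmetric pair $W=U_\W$ and $C=\{x\mid U_\V(x)=W(x)\}$, where $\W=\V\cap\Delta$. This proves (i).

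A two-stage rule $F$ has at most one symmetric pair. Indeed, for $x\gg\zero$, we have $x\in C$ if and only if $x\in F(\scmp\{x\})$. Also, $W(x)$ is the least $t>0$ with $t\one\in F(\scmp\{x,t\one\})$. Translation along $\one$ then determines $C$ and $W$ everywhere, and $W$ determines $\W$. Since $U_\V(x)\le W(x)\le w\cdot x$ for $w\in\W$,
\[
C=\bigcup_{w\in\W}K_\V(w),\qquad K_\V(w)=C\cap K_\W(w)\quad(w\in\W).
\]
These identities prove (ii).

If $\V\subset\Delta$, then $F_\V$ is relative fair by definition. Otherwise, symmetry gives $U_\V(e^i)<0$ for all $i$, so $F_\V(S)=\{\zero\}$. This violates \emph{intermediate Pareto}, which proves (iii).

The KS rule is the two-stage rule of $(U_\Delta,\R\one)$. Thus it equals $F_\V$ if and only if $\Delta\subset\V$ and $K_\V(w)=\R\one$ for all $w\in\Delta$. By the supporting hyperplane theorem in $H$, a point $w\in\V$ satisfies $K_\V(w)=\R\one$ exactly when $w\in\inte\V$. This proves (iv). \qed

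\subsection{Proof of Theorem \ref{thm:KS}}

By Theorem \ref{thm:main}, the rules in question are the rules $F_\V$ with $\V$ symmetric. Let $w^*=(0,\frac1{n-1},\dots,\frac1{n-1})$. We first show that
\begin{equation}\label{eq:int}
\V\not\subset\Delta\quad\Longrightarrow\quad w^*\in\inte\V.
\end{equation}
Take a vector of $\V$ with negative first coordinate, and average it over the permutations fixing individual $1$. We obtain $w'\in\V$ with $w'_1<0$ and $w'_2=\dots=w'_n$. The permutations of $w'$ affinely span $H$ and have average $\one/n$, so $\one/n\in\inte\V$. Since $w^*$ lies strictly between $\one/n$ and $w'$, \eqref{eq:int} follows.

\medskip
(i) Let $\V=\V_\theta$ be the ball of Section \ref{sec:SD}, with $1/\sqrt{n-1}<\theta<\sqrt{n-1}$. The sets $\V_\theta\cap\Delta$ are distinct for these values of $\theta$, so the rules are distinct by Proposition \ref{prop:id}(ii).

Consider the convex problem $X=\{y\in Q_1\mid y_2+\dots+y_n\le1\}$. On $X$ we have $U_\V(y)\le w^*\cdot y\le\frac1{n-1}$. By \eqref{eq:int}, the first inequality is strict unless $y\in\R\one$. Hence $F_\V(X)=\{\frac1{n-1}\one\}$. As $n\ge3$, this outcome is not efficient, so $F_\V$ differs on $X$ from every relative fair rule.

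Next, the segment from $\one/n$ to $e^1$ meets the boundary of $\V$ at some $w\gg\zero$. Choose $x\in K_\V(w)\setminus\R\one$. Since $\max_iw_i<1$, adding a large multiple of $\one$ lets us assume that $x\gg\zero$ and $w\cdot x\ge M\max_iw_i$, where $M=\max_ix_i$. Then $X'=\{y\in Q_M\mid w\cdot y\le w\cdot x\}$ is a convex problem in $\PP^e$. On $X'$ we have $U_\V(y)\le w\cdot y\le w\cdot x=U_\V(x)$. The nonproportional outcome $x$ is therefore chosen, so $F_\V$ differs on $X'$ from the KS rule.

\medskip
(ii) The KS rule and the relative fair rules clearly satisfy the axiom. Let $F_\V$ be any other rule, with pair $(W,C)$ as in Lemma \ref{lem:suff}. By Proposition \ref{prop:id}, $\V\not\subset\Delta$ and $\Delta\not\subset\inte\V$. Hence $w^*\in\inte\V$ and, by symmetry and convexity, $e^2\notin\inte\V$. The segment $[w^*,e^2]$ thus contains a boundary point $w$ of $\V$. This point satisfies $w\in\Delta$ and $w_1=0$.

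Choose $x\gg\zero$ in $K_\V(w)\setminus\R\one$, and put $y=x+te^1$ with $t>0$. Then
\[
W(x)\le W(y)\le w\cdot y=w\cdot x=U_\V(x)\le W(x).
\]
So $x\in C$ and $W(y)=W(x)$, and the nonproportional outcome $x$ is chosen from $\scmp\{y\}$. Some vector in $\V$ has a negative first coordinate, so $U_\V(y)<W(y)$ for large $t$. For such $t$, no permutation of $y$ lies in $C$. These permutations are the only efficient outcomes of $\scmp\{y\}$, so \emph{efficiency unless proportional} fails. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Arrow, K. J. (1959). Rational choice functions and orderings. \emph{Economica} 26, 121--127.
\item Blackorby, C., W. Bossert and D. Donaldson (1994). Generalized Ginis and cooperative bargaining solutions. \emph{Econometrica} 62, 1161--1178.
\item De Waegenaere, A. and P. P. Wakker (2001). Nonmonotonic Choquet integrals. \emph{Journal of Mathematical Economics} 36, 45--60.
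\item Driesen, B. (2016). Truncated Leximin solutions. \emph{Mathematical Social Sciences} 83, 79--87.
\item Dubra, J. (2001). An asymmetric Kalai--Smorodinsky solution. \emph{Economics Letters} 73, 131--136.
\item Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.
\item Hansson, B. (1968). Choice structures and preference relations. \emph{Synthese} 18, 443--458.
\item Hinojosa, M. A., A. M. M\'armol and J. M. Zarzuelo (2008). Inequality averse multi-utilitarian bargaining solutions. \emph{International Journal of Game Theory} 37, 597--618.
\item Kalai, E. and M. Smorodinsky (1975). Other solutions to Nash's bargaining problem. \emph{Econometrica} 43, 513--518.
\item Lensberg, T. and W. Thomson (1988). Characterizing the Nash bargaining solution without Pareto-optimality. \emph{Social Choice and Welfare} 5, 247--259.
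\item Maccheroni, F., M. Marinacci, A. Rustichini and M. Taboga (2009). Portfolio selection with monotone mean-variance preferences. \emph{Mathematical Finance} 19, 487--521.
\item Nakada, S. and K. Nakamura (2025). The coarse Nash bargaining solutions. arXiv:2511.05019.
\item Nakamura, K. (2025a). Social choice rules with responsibility for individual skills. arXiv:2502.04989.
\item Nakamura, K. (2025b). Weak independence of irrelevant alternatives and generalized Nash bargaining solutions. arXiv:2502.06157.
\item Ok, E. A. and L. Zhou (2000). The Choquet bargaining solutions. \emph{Games and Economic Behavior} 33, 249--264.
\item Peters, H. and D. Vermeulen (2012). WPO, COV and IIA bargaining solutions for non-convex bargaining problems. \emph{International Journal of Game Theory} 41, 851--884.
\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\item Roth, A. E. (1977). Individual rationality and Nash's solution to the bargaining problem. \emph{Mathematics of Operations Research} 2, 64--65.
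\item Roth, A. E. (1979). An impossibility result concerning $n$-person bargaining games. \emph{International Journal of Game Theory} 8, 129--132.
\item Xu, Y. and N. Yoshihara (2006). Alternative characterizations of three bargaining solutions for nonconvex problems. \emph{Games and Economic Behavior} 57, 86--92.
\end{list}

\end{document}
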